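\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tri}{\triangle}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\dW}{d_{\mathcal{W}}}
\newcommand{\Rem}{\mathrm{Rem}}
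\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp conditional central limit theorems for exponential random graphs in the replica symmetric region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We consider dense exponential random graph models (ERGMs) given their number of edges. For every fixed graph containing a two star, we prove a central limit theorem (CLT) for its number of copies, with explicit mean and variance. The error has exact order $n^{-1/2}$ in both the Kolmogorov and the Wasserstein distance, and both tails have a Cram\'er-type expansion up to order $\sqrt n$ standard deviations. The parameters may have either sign and may lie anywhere in the interior of the replica symmetric region of the edge-constrained model. This region contains the subcritical, critical and supercritical ferromagnetic models, and outside its closure even the law of large numbers behind the CLT is false. In particular, we prove a conjecture of Fang, Liu, Su and Wang and answer their question about parameters beyond the subcritical region. The proof works directly with the conditional law and uses no mixing time estimate, Poincar\'e inequality or correlation inequality.

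\section{Introduction}

An exponential random graph model (ERGM) weights a graph by the exponential of a linear combination of its subgraph counts; such models go back to \citet{HL} and \citet{FS}. In the dense models for which limit theorems are known, all subgraph counts fluctuate to first order as multiples of the number of edges. To see what else they contain, one fixes the number of edges. This is also the natural setting for testing, because it removes the edge parameter from the model.

We use the formulation of \citet{BBS} and \citet{CD}. All graphs are simple. We write $v(H)$, $e(H)$ and $\Aut(H)$ for the numbers of vertices, edges and automorphisms of $H$, and $\inj(H,G)$ for the number of injective homomorphisms of $H$ into $G$. Let $H_1$ be an edge, and let $H_2,\dots,H_m$ be graphs with at least two edges and no isolated vertices. Put $v_l=v(H_l)$ and $e_l=e(H_l)$, and let $s_l$ and $t_l$ be the numbers of two stars (paths with two edges) and triangles in $H_l$. The random graph $G_n$ on $\{1,\dots,n\}$ has the law
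\begin{equation}\label{eq:ERGM}
\P(G_n=G)\propto\exp\Big\{\sum_{l=1}^m\beta_l\,n^{2-v_l}\inj(H_l,G)\Big\},\qquad \beta_1,\dots,\beta_m\in\R .
\end{equation}
The model is \emph{ferromagnetic} if $\beta_2,\dots,\beta_m\ge0$. In that case the typical edge densities are the global maximizers on $[0,1]$ of
\begin{equation}\label{eq:L}
L(u)=\sum_{l=1}^m\beta_lu^{e_l}-\frac12\{u\log u+(1-u)\log(1-u)\},
\end{equation}
see \citet{CD}. A ferromagnetic model is \emph{subcritical} if $L'$ has a single zero and $L''<0$ there.

The unconditional fluctuations are by now well understood in the ferromagnetic case. \citet{FLSZ} proved the CLT in the subcritical region. \citet{Win} and \citet{MW} treated the supercritical phases, and \citet{LSSX} and \citet{MZ} treated critical points. \citet{LLL} obtained $O(n^{-1})$ bounds and moderate deviations in the subcritical region, for small signed perturbations of it, and in the signed Dobrushin region. In all these theorems the limit comes from the edge count. For the two star model, \citet{MX} also proved a CLT for an edge-corrected two star count.

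Given the number of edges, the case $m=1$ is the uniform random graph; see \citet{Janson} and \citet{DT} for CLTs and \citet{GGS} for moderate deviations. For dependent edges, the closest result to ours, and the only conditional CLT we know of, is that of \citet[Theorem~1.1]{FLSW}. It concerns the number of two stars in a subcritical model with positive $\beta_2,\dots,\beta_m$, and gives the Wasserstein bound $O(n^{-1/2+\varepsilon})$. They conjectured a CLT for general subgraph counts (their Conjecture~1.1) and left open whether a conditional CLT holds beyond the subcritical region. We settle both questions, and we determine the exact rate.

Let $E_n$ be the number of edges of $G_n$ and $N=n(n-1)/2$. Given $E_n=k$, the law of $G_n$ does not involve $\beta_1$. Throughout we put
\[
\beta=(\beta_2,\dots,\beta_m),\qquad p=k/N,\qquad q=1-p .
\]
Let $\cU_p$ be the set of symmetric measurable $U:[0,1]^2\to[-p,q]$ with $\int U=0$, so that $p+U$ ranges over the graphons of density $p$. Define
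\[
h_p(u)=(p+u)\log\frac{p+u}p+(q-u)\log\frac{q-u}q,\qquad I_p(U)=\frac12\int h_p(U),
\]
and let $t(H,U)=\int\prod_{ij\in H}U(x_i,x_j)\,dx$ be the homomorphism density. We denote by $\cR$ the set of $(p,\beta)\in(0,1)\times\R^{m-1}$ for which there is $\delta>0$ such that
\begin{equation}\label{eq:RS}
\sum_{l=2}^m\beta_l\{t(H_l,p+U)-p^{e_l}\}\le(1-\delta)I_p(U)\qquad\text{for all }U\in\cU_p .
\end{equation}
With $\delta=0$, this says that the constant graphon solves the edge-constrained variational problem studied by \citet{KY} and \citet{Zhu}, a property known as \emph{replica symmetry}. By Proposition~\ref{prop:region}(a) below, $\cR$ is exactly the interior of the set where this property holds.

To state the theorem, put $\alpha=2q\sum_{l\ge2}\beta_ls_lp^{e_l-1}$. We shall see in Lemma~\ref{lem:apriori} that $\alpha<1$ on $\cR$. Let
\begin{equation}\label{eq:basic}
\mu_\wedge=\frac{pq\alpha}{1-\alpha},\quad
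\mu_\tri=6q^3\sum_{l=2}^m\beta_lt_lp^{e_l},\quad
\sigma_\wedge^2=\frac{2p^2q^2}{(1-\alpha)^2},\quad
\sigma_\tri^2=6p^3q^3 .
\end{equation}
Let $H$ be a graph without isolated vertices that contains $s\ge1$ two stars and $t\ge0$ triangles, and let $F_n$ be its number of copies in $G_n$. With $(n)_v=n(n-1)\cdots(n-v+1)$ and $\varsigma^2=s^2p^{2e(H)-4}\sigma_\wedge^2+t^2p^{2e(H)-6}\sigma_\tri^2$, set
\begin{equation}\label{eq:muF}
\mu_F=\frac{(n)_{v(H)}}{\Aut(H)}\Big(p^{e(H)}+\frac{sp^{e(H)-2}\mu_\wedge+tp^{e(H)-3}\mu_\tri}{n}\Big),\qquad
\sigma_F=\frac{(n)_{v(H)}}{\Aut(H)}\,\frac{\varsigma}{n^{3/2}} .
\end{equation}
Finally, with $\gamma=\sqrt2\,sp^{e(H)-2}\sigma_\wedge/\varsigma\in(0,\sqrt2]$, define
\begin{equation}\label{eq:Gamma}
\Gamma(\theta)=-\frac{\gamma\theta+\log(1-\gamma\theta)}2+\Big(1-\frac{\gamma^2}2\Big)\frac{\theta^2}2,\qquad
\Gamma^*(y)=\sup_{\theta<1/\gamma}\{\theta y-\Gamma(\theta)\}.
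\end{equation}
Near zero, $\Gamma^*(y)=y^2/2-\gamma^3y^3/6+O(y^4)$. We write $Z$ for a standard normal variable, $\Phi$ for its distribution function, and $\dK$ and $\dW$ for the Kolmogorov and $1$-Wasserstein distances.

\begin{theorem}\label{thm:main}
Let $B$ be a compact subset of $\cR$. There are positive constants $C,\varepsilon,n_0$, depending only on $B$ and the graphs $H,H_2,\dots,H_m$, with the following property. Let $n\ge n_0$ and $(k/N,\beta)\in B$, and let $W_n$ have the law of $(F_n-\mu_F)/\sigma_F$ given $E_n=k$. Then
\begin{equation}\label{eq:BE}
\frac1{C\sqrt n}\le\dK(W_n,Z)\le\frac C{\sqrt n},\qquad
\frac1{C\sqrt n}\le\dW(W_n,Z)\le\frac C{\sqrt n}.
\end{equation}
Moreover, for $0\le x\le\varepsilon\sqrt n$ and either sign,
\begin{equation}\label{eq:MD}
\bigg|\log\frac{\P(\pm W_n>x)}{1-\Phi(x)}-\frac{x^2}2+n\,\Gamma^*\Big(\frac{\pm x}{\sqrt n}\Big)\bigg|\le\frac{C(1+x)}{\sqrt n}.
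\end{equation}
\end{theorem}

The next proposition shows that $\cR$ is large and that, up to its boundary, it cannot be enlarged.

\begin{proposition}\label{prop:region}
\begin{enumerate}
\item[(a)] $\cR$ is open, and one $\delta$ in \eqref{eq:RS} serves for all points of a compact subset.
\item[(b)] If $\beta_2,\dots,\beta_m\ge0$ and $p$ is a global maximizer of $L$ for some $\beta_1$, then $(p,\beta)\in\cR$. The maximizer may be degenerate and need not be unique.
\item[(c)] If $\sum_{l\ge2}|\beta_l|e_l(e_l-1)<2$, then $(p,\beta)\in\cR$ for every $p$. If $m=2$ and $H_2$ is a two star, then $(0,1)\times(-\infty,2)\subset\cR$, while $(1/2,\beta_2)\notin\cR$ for $\beta_2\ge2$.
\item[(d)] Suppose $(p_0,\beta)\in(0,1)\times\R^{m-1}$ is outside the closure of $\cR$ and $k/N\to p_0$. Then, given $E_n=k$, some $n^{-v_l}\inj(H_l,G_n)$ does not converge in probability to $p_0^{e_l}$.
\end{enumerate}
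\end{proposition}

\begin{remark}\label{rem:compare}
\citet{FLSW} assume that $k/N$ is the expected edge density of a model in a compact subset of the subcritical region. By their Proposition~1.1, $k/N$ is then within $O(n^{-1})$ of the maximizer of $L$. By (a) and (b), their hypothesis therefore implies ours for large $n$. Their centering differs from $\mu_F$ by $O(\sigma_F/\sqrt n)$, and their scaling differs from $\sigma_F$ by a factor $1+O(n^{-1})$. Hence Theorem~\ref{thm:main} removes the $\varepsilon$ from their theorem and proves their conjecture. The graphs $H$ that we exclude are the matchings, for which the conjectured variance is zero.
\end{remark}

\begin{remark}
The two star model has its critical point at $\beta_2=1$, with density $1/2$. For $\beta_2>1$, no choice of $\beta_1$ makes $1/2$ a typical density. By (c), the conditional CLT at $p=1/2$ nevertheless holds for all $\beta_2<2$, including all negative values, and $\sigma_\wedge$ diverges as $\beta_2\uparrow2$. So fixing the number of edges does postpone the phase transition, as \citet{FLSW} suspected. We make no claim about the boundary of $\cR$.
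\end{remark}

\begin{remark}
Proposition~\ref{prop:BE} below applies to linear combinations of counts. By the Cram\'er--Wold device, finitely many standardized counts are jointly asymptotically normal, with a covariance matrix of rank at most two.
\end{remark}

\citet{FLSW} work with the unconditional model and pass to an event of probability of order $1/n$ by H\"older's inequality, which is the source of their factor $n^\varepsilon$. We stay on the set of graphs with $k$ edges. We first deduce from \eqref{eq:RS} that all local fields are $O(n^{-1/25})$ with overwhelming probability. The identities that express invariance under swapping two edges then improve this crude bound to sharp estimates for the \emph{means} of all centered subgraph counts. Since \eqref{eq:RS} survives the addition of a small multiple of any subgraph count to the exponent, these means can be integrated to give exponential moments. This replaces higher-order concentration inequalities and supplies what Stein's method needs.

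Several ingredients are borrowed. The covering by low-rank matrices is from \citet{CoD} and \citet{Aug}. Control of single rows of the adjacency matrix is used for ferromagnetic ERGMs by \citet{BNN} and \citet{MZ}. \citet{FLSW} obtained means from stationarity identities, and the improvement of a crude bound through a hierarchy of such identities is familiar from random matrix theory, as in \citet{BG}. The passage from uniform Berry--Esseen bounds to \eqref{eq:MD} is Cram\'er's method \citep[Chapter~VIII]{Petrov}; \citet{LLL} applied it to unconditional ERGMs, also enlarging the model by the observed graph. The function $\Lambda$ in \eqref{eq:Lambda} occurs in the finite-size correction found by \citet{MZ} at criticality.

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from three lemmas. Section~\ref{sec:region} contains the proof of Proposition~\ref{prop:region}, and Section~\ref{sec:lemmas} the proofs of the lemmas.

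\section{Proof of main result}\label{sec:main}

\subsection{A normal approximation bound for exchangeable pairs}

Two stars and triangles relax at different speeds, so we need a bound that allows a general antisymmetric function in the linearity condition. The following is a variant of results of \citet{SZ} and \citet{Zhang}, proved by their argument.

\begin{proposition}\label{prop:stein}
Let $(G,G')$ be an exchangeable pair with values in a finite set. Let $W=W(G)$, $W'=W(G')$ and $\Delta=W-W'$, and let $D=D(G,G')$ be antisymmetric. Put
\[
\mathcal A=\E\big|\E(D\mid G)-W\big|+\E\big|1-\tfrac12\E(D\Delta\mid G)\big| .
\]
Then $\dW(W,Z)\le2\mathcal A+\E(|D|\Delta^2)$ and, for every $\ell>0$,
\[
\dK(W,Z)\le\mathcal A+2\ell\,\E|\E(\Delta\mid G)|+2\ell^{-1}\E(D^2|\Delta|).
\]
\end{proposition}

\begin{proof}
For absolutely continuous $\varphi$, antisymmetry gives
\[
\E[D\varphi(W)]=\tfrac12\E[D\{\varphi(W)-\varphi(W')\}]=\tfrac12\E[D\Delta\varphi'(W)]+r(\varphi'),
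\]
where $r(g)=\frac12\E[D\int_{W'}^W\{g(x)-g(W)\}\,dx]$. Hence
\[
|\E[\varphi'(W)-W\varphi(W)]|\le\max(\|\varphi\|_\infty,\|\varphi'\|_\infty)\,\mathcal A+|r(\varphi')|.
\]
We take for $\varphi$ the solution of the Stein equation and use \citet[Lemmas~2.3 and~2.4]{CGS}. For a $1$-Lipschitz test function, $\varphi$, $\varphi'$ and $\varphi''$ are bounded by $2$, which gives the first claim.

For the test function $\one_{x\le z}$, both $\varphi$ and $\varphi'$ are bounded by $1$. Also $\varphi'=g_1-g_2+\text{const}$, where $g_1(x)=x\varphi(x)$ and $g_2(x)=\one_{x>z}$ are nondecreasing and bounded by $1$. The function $D^*=\ell+D^2/\ell$ is symmetric and at least $|D|$. By monotonicity and exchangeability,
\[
|r(g_i)|\le\tfrac12\E[D^*\Delta\{g_i(W)-g_i(W')\}]=\E[D^*\Delta g_i(W)]\le\E|\E(D^*\Delta\mid G)|,
\]
and the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

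We first place the conditional model in a larger class that is stable under tilting. Let $Y_e$ be the edge indicators of a graph $G$ on $\{1,\dots,n\}$, let $X_e=Y_e-p$, and let $X_A=\prod_{e\in A}X_e$ for a set $A$ of edges of the complete graph. We regard $A$ as a graph, and from now on graphs denoted by $K$ have no isolated vertices. Let $\tau_K$ be the average of $X_A$ over all copies $A$ of $K$ in the complete graph. The two star and the triangle are denoted by $\wedge$ and $\tri$. On graphs with $k$ edges we have $\sum_eX_e=0$, so $\tau_K=0$ when $K$ is an edge.

Fix a finite family $\cK$ of graphs with at least two edges that contains $\wedge$ and $\tri$. For $c\in\R^\cK$ write $|c|=\sum_K|c_K|$ and
\[
\cH_c=n^2\sum_{K\in\cK}c_K\tau_K=\sum_Aw_AX_A,\qquad w_A=\frac{n^2c_K\Aut(K)}{(n)_{v(K)}}\quad\text{for }A\cong K .
\]
Let $\pi$ be the uniform law on graphs with $k$ edges, and let $\P_c$ have density proportional to $\exp(\cH_c)$ with respect to $\pi$. We call $c$ \emph{$\delta$-admissible} if $\delta\le p\le1-\delta$, $|c|\le1/\delta$ and
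\begin{equation}\label{eq:adm}
\sum_{K\in\cK}c_K\,t(K,U)\le(1-\delta)I_p(U)\qquad\text{for all }U\in\cU_p .
\end{equation}
The Cauchy--Schwarz inequality and Pinsker's inequality $h_p(u)\ge2u^2$ give
\begin{equation}\label{eq:CS}
|t(K,U)|\le\int U^2\le I_p(U)\qquad\text{whenever }e(K)\ge2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:stable}
\text{if $c$ is $\delta$-admissible and $|a|\le\delta/2$, then $c+a$ is $\delta/2$-admissible.}
\end{equation}
We may always enlarge $\cK$ by giving the new graphs coefficient zero.

From now on $c$ is $\delta$-admissible, and we write $\cH$, $\P$, $\E$ for $\cH_c$, $\P_c$, $\E_c$. Constants $C$ and $O(\cdot)$ depend only on $\delta$, $\cK$ and the graphs named in the statement, and $n$ is large in terms of these. The symbol $O_r(x)$ denotes a random variable whose $L^r$ norm is at most $C_rx$ for each $r\ge1$. For general $c$ we set $\alpha=2pq\,c_\wedge$ and
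\begin{equation}\label{eq:Lambda}
\Lambda(c)=-\tfrac12\{\alpha+\log(1-\alpha)\}+3p^3q^3c_\tri^2,\qquad
\mu_K=\frac{\partial\Lambda}{\partial c_K},\qquad
\sigma_K^2=\frac{\partial^2\Lambda}{\partial c_K^2}.
\end{equation}
Thus $\mu_\wedge,\sigma_\wedge,\sigma_\tri$ are given by the formulas in \eqref{eq:basic}, $\mu_\tri=6p^3q^3c_\tri$, and $\mu_K=0$ for all other $K$.

For a nonempty set $S$ of edges, let $\partial_S\cH=\sum_{A\supset S}w_AX_{A\setminus S}$, which is the mixed difference of $\cH$ in the variables $Y_e$, $e\in S$. Since $|w_A|\le Cn^{2-v(A)}$, we have
\begin{equation}\label{eq:mixed}
|\partial_S\cH|\le Cn^{2-v(S)}
\end{equation}
at every graph. We write $\partial_e$ for $\partial_{\{e\}}$. The first lemma is the crude bound on the local fields.

\begin{lemma}\label{lem:apriori}
We have $\alpha\le1-\delta$. For a suitable $C$, the event $\Omega=\{\max_e|\partial_e\cH|\le Cn^{-1/25}\}$ satisfies $\P(\Omega^c)\le\exp(-\sqrt n)$.
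\end{lemma}

Next we describe the swap. Let $e=\{1,2\}$, $f=\{3,4\}$ and $\zeta=X_e-X_f\in\{0,\pm1\}$. When $(Y_e,Y_f)$ changes from $(0,1)$ to $(1,0)$, the increment of $\cH$ is
\[
\Theta=\sum_{A\ni e,\,A\not\ni f}w_AX_{A\setminus e}-\sum_{A\ni f,\,A\not\ni e}w_AX_{A\setminus f}
=\partial_e\cH-\partial_f\cH+O(n^{-2}).
\]
Given all the other edge indicators, $Y_e+Y_f$ is determined and $\zeta$ has mean $\zeta^2\tanh(\Theta/2)$. Therefore
\begin{equation}\label{eq:xi}
\xi:=\zeta-\zeta^2\tanh(\Theta/2)\quad\text{satisfies}\quad\E[\xi X_A]=0\quad\text{whenever }e,f\notin A .
\end{equation}
We shall also use
\begin{align*}
y_\wedge&=\frac1n\sum_{l\notin e}(X_{1l}+X_{2l})-\frac1n\sum_{l\notin f}(X_{3l}+X_{4l}),&
y_\tri&=\frac1n\sum_{l\notin e}X_{1l}X_{2l}-\frac1n\sum_{l\notin f}X_{3l}X_{4l}.
\end{align*}
For a function $P$ of $G$, let $\av P$ be its average over the $n!$ relabelings of $G$. Then $\E\av P=\E P$, and $\av{X_A}=\tau_K$ if $A\cong K$. In a sum $\sum O(1)\tau_K$, the graphs always come from a finite list independent of $n$, and the coefficients are deterministic. We write $\Rem$ for any quantity of the form
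\[
n^{-1}\sum_{K\ne\emptyset}O(1)\tau_K+O(n^{-2}+\one_{\Omega^c}).
\]

\begin{lemma}\label{lem:expand}
\begin{enumerate}
\item[(a)] Let $e(K)\ge2$, and let $A$ be a copy of $K$ that contains $e$ and avoids the vertices $3,4$. For $i=1,2$, let $K_i$ be the graph formed by $A\setminus e$ and an edge from $i$ to a new vertex. Then
\[
\av{\xi X_{A\setminus e}}=\tau_K-\alpha(\tau_{K_1}+\tau_{K_2})-\frac{\rho_K}n+\sum_{K'}O(1)\tau_{K'}+\Rem .
\]
Here $\rho_\wedge=pq\alpha$, $\rho_\tri=\mu_\tri$, and $\rho_K=0$ if $v(K)\ge4$. Each $K'$ has at least four vertices, and it has an isolated edge or more edges than $K$.
\item[(b)] For a fixed nonempty $A$ with $e,f\notin A$, both $\av{\xi X_A}$ and $\av{\Theta^2}$ have the form $\sum_{K\ne\emptyset}O(1)\tau_K+O(n^{-1}+\one_{\Omega^c})$.
\item[(c)] Up to terms $\sum_{v(K)\ge4}O(1)\tau_K+\Rem$, we have
\[
\av{\zeta^2y_\wedge^2}=8pq\Big(\tau_\wedge+\frac{pq}n\Big),\quad
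\av{\zeta^2y_\tri^2}=\frac{4p^3q^3}n,\quad
\av{\zeta^2y_\wedge y_\tri}=\av{y_\wedge^4}=\av{y_\tri^4}=0 .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:means}
For every nonempty $K$, we have $\E\tau_K=\mu_K/n+O(n^{-2})$.
\end{lemma}

These lemmas are proved in Section~\ref{sec:lemmas}. Because they hold uniformly over admissible $c$, the last one yields exponential moments. Indeed, for $|a|\le\delta/2$ and $0\le\theta\le1$, \eqref{eq:stable} and Lemma~\ref{lem:means} give
\[
\frac d{d\theta}\log\E\exp(\theta\cH_a)=\E_{c+\theta a}\cH_a=n\,a\cdot\nabla\Lambda(c+\theta a)+O(|a|).
\]
Integrating, we get
\begin{equation}\label{eq:mgf}
\log\E\exp(\cH_a)=n\{\Lambda(c+a)-\Lambda(c)\}+O(|a|),\qquad|a|\le\delta/2 .
\end{equation}
Take $a$ supported on one graph $K$, with $a_K=\pm\delta/2$ if $v(K)\ge4$ and $a_K=\pm n^{-1/2}$ if $v(K)=3$. This shows that
\begin{equation}\label{eq:conc}
\tau_K=O_r(n^{-2})\ \text{ if }v(K)\ge4,\qquad
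u_K:=n^{3/2}\Big(\tau_K-\frac{\mu_K}n\Big)=O_r(1)\ \text{ if }K\in\{\wedge,\tri\}.
\end{equation}
In particular, $\tau_K=O_r(n^{-1})$ for all nonempty $K$, and $\Rem=O_r(n^{-2})$.

Now let $G\sim\P$. Choose uniformly an ordered pair of vertex-disjoint edges of the complete graph, and resample their two indicators given all the others. This produces an exchangeable pair $(G,G')$. Put $\Delta_K=u_K(G)-u_K(G')$, $\lambda_\wedge=4(1-\alpha)/n^2$ and $\lambda_\tri=6/n^2$.

\begin{proposition}\label{prop:linear}
For $K,K'\in\{\wedge,\tri\}$, we have $\|\Delta_K\|_4\le C/n$,
\begin{gather}
\E(\Delta_K\mid G)=\lambda_K\{u_K+O_r(n^{-1/2})\},\label{eq:lin}\\
\E\big|\E(\Delta_K\Delta_{K'}\mid G)-2\lambda_K\sigma_K^2\one_{K=K'}\big|\le Cn^{-5/2}.\label{eq:var}
\end{gather}
\end{proposition}

\begin{proof}
Suppose that the chosen pair is $(e,f)$, and let $\zeta'$ be the resampled value of $\zeta$. No two star or triangle contains both $e$ and $f$, so
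\[
\Delta_K=\tfrac12\kappa_K(\zeta-\zeta')y_K,\qquad
\kappa_K=\frac{\Aut(K)n^{5/2}}{(n)_3}=\frac{\Aut(K)}{\sqrt n}\{1+O(n^{-1})\}.
\]
Given $G$ and the pair, $\zeta-\zeta'$ has mean $\xi$ and second moment $2\zeta^2-2\zeta\tanh(\Theta/2)$. Averaging over the pair gives
\[
\E(\Delta_K\mid G)=\tfrac12\kappa_K\av{\xi y_K},\qquad
\E(\Delta_K\Delta_{K'}\mid G)=\tfrac12\kappa_K\kappa_{K'}\av{\{\zeta^2-\zeta\tanh(\Theta/2)\}y_Ky_{K'}} .
\]
By Lemma~\ref{lem:expand}(b), (c) and \eqref{eq:conc}, both $\|\Theta\|_2$ and $\|y_K\|_4$ are $O(n^{-1/2})$. This gives the bound on $\|\Delta_K\|_4$.

By Lemma~\ref{lem:expand}(b), the terms of $y_K$ with $l\le4$ contribute $O_r(n^{-2})$ to $\av{\xi y_K}$. Interchanging $e$ and $f$ changes the sign of $\xi$. Hence Lemma~\ref{lem:expand}(a) and \eqref{eq:conc} give
\begin{align*}
\av{\xi y_\wedge}&=\frac{4(n-4)}n\av{\xi X_{15}}+O_r(n^{-2})=4(1-\alpha)\Big(\tau_\wedge-\frac{\mu_\wedge}n\Big)+O_r(n^{-2}),\\
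\av{\xi y_\tri}&=\frac{2(n-4)}n\av{\xi X_{15}X_{25}}+O_r(n^{-2})=2\Big(\tau_\tri-\frac{\mu_\tri}n\Big)+O_r(n^{-2}).
\end{align*}
In the first line $K_1\cong\wedge$ and $v(K_2)=4$, and in the second both $K_1$ and $K_2$ have four vertices. This proves \eqref{eq:lin}.

By H\"older's inequality, $\av{\zeta\tanh(\Theta/2)y_Ky_{K'}}$ has $L^1$ norm $O(n^{-3/2})$. By Lemma~\ref{lem:expand}(c) and \eqref{eq:conc}, up to errors $O_r(n^{-3/2})$,
\[
\av{\zeta^2y_\wedge^2}=\frac{8p^2q^2}{(1-\alpha)n},\qquad\av{\zeta^2y_\tri^2}=\frac{4p^3q^3}n,\qquad\av{\zeta^2y_\wedge y_\tri}=0 .
\]
Since $\frac12\kappa_\wedge^2=2/n+O(n^{-2})$ and $\frac12\kappa_\tri^2=18/n+O(n^{-2})$, this is \eqref{eq:var}.
\end{proof}

\begin{proposition}\label{prop:BE}
Let $a\in\R^\cK\setminus\{0\}$, put $\varsigma_a^2=a_\wedge^2\sigma_\wedge^2+a_\tri^2\sigma_\tri^2$, and suppose $\varsigma_a\ge\delta|a|$. Then, under $\P$, the variable $V=\{\cH_a-n\,a\cdot\nabla\Lambda(c)\}/(\varsigma_a\sqrt n)$ satisfies
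\[
\dK(V,Z)+\dW(V,Z)\le Cn^{-1/2}.
\]
\end{proposition}

\begin{proof}
We may assume $|a|=1$. Write $V=W+\Xi/(\varsigma_a\sqrt n)$, where
\[
W=\frac{a_\wedge u_\wedge+a_\tri u_\tri}{\varsigma_a},\qquad\Xi=n^2\sum_{v(K)\ge4}a_K\tau_K .
\]
Apply Proposition~\ref{prop:stein} to $W$ with $D=(a_\wedge\Delta_\wedge/\lambda_\wedge+a_\tri\Delta_\tri/\lambda_\tri)/\varsigma_a$ and $\ell=n^{3/2}$. By Proposition~\ref{prop:linear},
\[
\mathcal A\le Cn^{-1/2},\quad\E|\E(\Delta\mid G)|\le Cn^{-2},\quad\|\Delta\|_4\le C/n,\quad\|D\|_4\le Cn .
\]
Hence $W$ is within $Cn^{-1/2}$ of $Z$ in both distances. Since $\E|\Xi|\le C$, the Wasserstein bound for $V$ follows.

For the Kolmogorov bound, let $\P_\pm$ be the tilts of $\P$ by $\exp(\pm\delta\Xi/2)$. Their parameters are $\delta/2$-admissible and have the same coordinates $c_\wedge$ and $c_\tri$ as $c$. So the bound just proved applies to the same variable $W$ under $\P_\pm$. Also $\E\exp(\pm\delta\Xi/2)\le C$ by \eqref{eq:mgf}. For any $x$, we obtain
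\begin{align*}
|\P(V\le x)-\P(W\le x)|&\le\sum_{j\ge1}\P\Big(|W-x|\le\frac j{\varsigma_a\sqrt n},\ |\Xi|\ge j-1\Big)\\
&\le C\sum_{j\ge1}\exp(-\delta j/2)\sum_\pm\P_\pm\Big(|W-x|\le\frac j{\varsigma_a\sqrt n}\Big)\\
&\le C\sum_{j\ge1}\exp(-\delta j/2)\frac j{\sqrt n}\le\frac C{\sqrt n}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1: Reduction.}
Let $\sub(K,H)$ be the number of copies of $K$ in $H$, and let $\cK$ contain all subgraphs of $H,H_2,\dots,H_m$ with at least two edges. Substituting $Y_e=p+X_e$ gives, on graphs with $k$ edges,
\[
\frac{\inj(H,G)}{(n)_{v(H)}}=p^{e(H)}+\sum_{K\in\cK}\sub(K,H)p^{e(H)-e(K)}\tau_K,
\]
and likewise for each $H_l$. Thus the conditional law of $G_n$ is $\P_c$ for a vector $c$ with $|c-\bar c|\le C/n$, where
\begin{equation}\label{eq:cbar}
\bar c_K=\sum_{l=2}^m\beta_l\sub(K,H_l)p^{e_l-e(K)} .
\end{equation}
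The same expansion shows that the left side of \eqref{eq:RS} is $\sum_K\bar c_Kt(K,U)$. By Proposition~\ref{prop:region}(a) and \eqref{eq:stable}, $\bar c$ and $c$ are $\delta$-admissible for some $\delta$ depending only on $B$ and the graphs. At $\bar c$, the quantities in \eqref{eq:Lambda} are those in \eqref{eq:basic}.

Take $a_K=\sub(K,H)p^{e(H)-e(K)}/\varsigma$. Then $|a|\le C$, and direct substitution gives
\[
W_n=\frac{\cH_a-n\,a\cdot\nabla\Lambda(\bar c)}{\sqrt n},\qquad
\Gamma(\theta)=\Lambda(\bar c+\theta a)-\Lambda(\bar c)-\theta\,a\cdot\nabla\Lambda(\bar c).
\]
Replacing $c$ by $\bar c$ changes the first two derivatives of $\Lambda$ by $O(n^{-1})$. Hence \eqref{eq:mgf} and Proposition~\ref{prop:BE} provide $\theta_0>0$ such that, for $|\theta|\le\theta_0$,
\begin{equation}\label{eq:mgf2}
\log\E\exp(\theta\sqrt nW_n)=n\Gamma(\theta)+O(|\theta|),
\end{equation}
and such that, under $\P_{c+\theta a}$, the variable $V_\theta=\{W_n-\sqrt n\,\Gamma'(\theta)\}/\sqrt{\Gamma''(\theta)}$ is within $Cn^{-1/2}$ of $Z$ in both distances. The case $\theta=0$ gives the upper bounds in \eqref{eq:BE}.

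\step{Step 2: Tails.}
If $\varepsilon$ is small and $0\le x\le\varepsilon\sqrt n$, there is $\theta\in[0,\theta_0]$ with $\Gamma'(\theta)=x/\sqrt n$, and
\[
y:=\theta\sqrt{n\Gamma''(\theta)}=x\{1+O(x/\sqrt n)\}.
\]
Changing measure and using \eqref{eq:mgf2}, we get
\[
\P(W_n>x)=\exp\{-n\Gamma^*(x/\sqrt n)+O(x/\sqrt n)\}\ \E_{c+\theta a}[\exp(-yV_\theta)\one_{V_\theta>0}].
\]
The function $z\mapsto\exp(-yz)\one_{z>0}$ has total variation at most $2$. So the last expectation is $\mathcal M(y)+O(n^{-1/2})$, where
\[
\mathcal M(y)=\E[\exp(-yZ)\one_{Z>0}]=\exp(y^2/2)\{1-\Phi(y)\}.
\]
Since $\mathcal M(y)\ge C^{-1}(1+y)^{-1}$ and $|\mathcal M'(y)|\le C(1+y)^{-2}$ for $y\ge0$, the expectation equals $\mathcal M(x)\{1+O((1+x)/\sqrt n)\}$. For small $\varepsilon$ we may take logarithms, which proves \eqref{eq:MD} for the upper tail. For the lower tail, replace $a$ by $-a$.

\step{Step 3: Lower bounds.}
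By \eqref{eq:MD} and the expansion of $\Gamma^*$,
\[
\log\frac{\P(W_n>x)}{1-\Phi(x)}\ge\frac{\gamma^3x^3/6-C(1+x)}{\sqrt n}-\frac{Cx^4}n .
\]
As $\gamma$ is bounded below on $B$, there is a constant $x_0$ such that the right side is at least $n^{-1/2}$ for $x\in[x_0,x_0+1]$ and large $n$. On this interval, $\P(W_n>x)-\{1-\Phi(x)\}\ge\{1-\Phi(x_0+1)\}n^{-1/2}$. Since $\dK$ and $\dW$ are the $L^\infty$ and $L^1$ distances between distribution functions, both lower bounds in \eqref{eq:BE} follow.
\end{proof}

\section{Proof of Proposition~\ref{prop:region}}\label{sec:region}

\begin{proof}[Proof of (a)]
Let $(p,\beta)$ satisfy \eqref{eq:RS} with $\delta\in(0,1)$, and let $(p',\beta')$ be close to it. Put $q'=1-p'$ and $\eta=|p-p'|/\min(p',q')$, so that $p\ge(1-\eta)p'$ and $q\ge(1-\eta)q'$. If $U\in\cU_{p'}$, then $(1-\eta)U\in\cU_p$. The formula
\[
h_p(u)=u^2\int_0^1\frac{1-z}{(p+zu)(q-zu)}\,dz
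\]
shows that $I_p((1-\eta)U)\le I_{p'}(U)$. The coefficients \eqref{eq:cbar} are continuous in $(p,\beta)$. By \eqref{eq:CS}, uniformly in $U$ as $(p',\beta')\to(p,\beta)$,
\[
\sum_K\bar c_K(p',\beta')t(K,U)\le\sum_K\bar c_K(p,\beta)t(K,(1-\eta)U)+o(1)\int U^2\le\{1-\delta+o(1)\}I_{p'}(U).
\]
So \eqref{eq:RS} holds with $\delta/2$ in a neighborhood of $(p,\beta)$. Both claims follow.
\end{proof}

\begin{proof}[Proof of (b)]
We sharpen the inequality $t(H_l,p+U)\le\int(p+U)^{e_l}$ used by \citet{CD}. For a symmetric kernel $g$, let $\bar g=\int g$, $\Var g=\int(g-\bar g)^2$ and $d(x)=\int g(x,y)\,dy-\bar g$. The functions $d(x)$, $d(y)$ and $g(x,y)-\bar g-d(x)-d(y)$ are orthogonal. Hence
\begin{equation}\label{eq:deg}
0\le t(\wedge,g)-\bar g^2=\int d^2\le\tfrac12\Var g .
\end{equation}
Take $g=(p+U)^{e_l/2}$. The product of $p+U$ over the edges of $H_l$ is the geometric mean, over all pairs of edges, of the product of $g$ over the pair. Bound it by the arithmetic mean, and use \eqref{eq:deg} for adjacent pairs. This gives
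\[
t(H_l,p+U)\le\bar g^2+\tfrac12\Var g=\int(p+U)^{e_l}-\tfrac12\Var g .
\]
Write $\bar g=z^{e_l/2}$, where $z\ge p$ by Jensen's inequality. By convexity, $|g-\bar g|\ge z^{e_l/2-1}|p+U-z|$, so $\Var g\ge p^{e_l-2}\int U^2$.

Since $\int U=0$, the inequality $\int L(p+U)\le L(p)$ reads $\sum_{l\ge2}\beta_l\{\int(p+U)^{e_l}-p^{e_l}\}\le I_p(U)$. Also $h_p(u)\le u^2/(pq)$. Therefore the left side of \eqref{eq:RS} is at most
\[
I_p(U)-\frac12\sum_{l\ge2}\beta_lp^{e_l-2}\int U^2\le\Big(1-pq\sum_{l\ge2}\beta_lp^{e_l-2}\Big)I_p(U).
\]
This proves (b) when $\beta\neq0$, and the case $\beta=0$ is trivial.
\end{proof}

\begin{proof}[Proof of (c)]
The function $z\mapsto t(H_l,p+zU)$ has derivative zero at $0$, and its second derivative on $[0,1]$ is at most $e_l(e_l-1)\int U^2$ in absolute value. With \eqref{eq:CS}, this gives the first claim. By \eqref{eq:deg} and \eqref{eq:CS}, $0\le t(\wedge,p+U)-p^2\le\frac12I_p(U)$, which gives the second. At $p=1/2$ the two star model has $\alpha=\beta_2/2$, and $\alpha<1$ on $\cR$ by Lemma~\ref{lem:apriori}.
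\end{proof}

\begin{proof}[Proof of (d)]
There is $U\in\cU_{p_0}$ such that
\[
\eta:=\sum_{l\ge2}\beta_l\{t(H_l,p_0+U)-p_0^{e_l}\}-I_{p_0}(U)>0,
\]
since otherwise $(p_0,z\beta)\in\cR$ for all $0<z<1$. By \citet[Theorem~1.1]{DL}, the laws $\pi$ satisfy the large deviation principle in the cut metric at speed $n^2$, with rate $I_{p_0}(U)$ at $p_0+U$ for $U\in\cU_{p_0}$ and infinite rate elsewhere. Put $T=\sum_{l\ge2}\beta_l\{n^{-v_l}\inj(H_l,G)-p_0^{e_l}\}$. Varadhan's lemma gives $\liminf n^{-2}\log\E_\pi\exp(n^2T)\ge\eta$. The relative entropy of the conditional law with respect to $\pi$ is nonnegative, so $\E(T\mid E_n=k)\ge n^{-2}\log\E_\pi\exp(n^2T)$. Hence the bounded variable $T$ does not tend to zero in probability.
\end{proof}

\section{Proof of Lemmas~\ref{lem:apriori}, \ref{lem:expand} and~\ref{lem:means}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
We regard $X$ as a symmetric matrix with zero diagonal, and write $\|\cdot\|$ and $\|\cdot\|_{\rm F}$ for the operator and Frobenius norms. Put
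\[
d_i=\frac1n\sum_lX_{il},\qquad d_{ij}=\frac1n\sum_lX_{il}X_{jl},\qquad\psi(u)=\sum_{j\ge2}c_{K_{1,j}}u^j,
\]
where $K_{1,j}$ is the star with $j$ edges and $c_K=0$ for $K\notin\cK$.

\step{Step 1: Deterministic estimates.}
We identify matrices with step kernels. Then $\tau_K=t(K,X)+O(n^{-1})$. Consider a product of matrix entries indexed by the edges of $K$, all factors being bounded by $1$. If one edge carries a matrix $M$ and we sum over its two endpoints, keeping the other vertices fixed, the result is at most $n\|M\|$ in absolute value. We refer to this as the \emph{edge bound}. By telescoping, it gives
\begin{equation}\label{eq:count}
|t(K,M)-t(K,M')|\le e(K)\|M-M'\|/n
\end{equation}
for symmetric $M,M'$ with entries in $[-1,1]$.

Up to $O(n^{-1})$, $\partial_{\{i,j\}}\cH$ is a bounded linear combination of densities of graphs $K$ with one edge deleted and its endpoints pinned at $i$ and $j$. If some remaining edge has no pinned endpoint, the edge bound applies. Otherwise the density is a nonempty product of factors $d_i$, $d_j$, $d_{ij}$. Thus, for a graph with any number of edges,
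\begin{equation}\label{eq:field}
|\partial_{\{i,j\}}\cH|\le C\big(|d_i|+|d_j|+|d_{ij}|+(\|X\|+1)/n\big).
\end{equation}
We have $\sum_id_i^2\le\|X\|^2/n$ and $\sum_{i,j}d_{ij}^2\le\|X\|^2\|X\|_{\rm F}^2/n^2\le\|X\|^2$. Therefore
\begin{equation}\label{eq:avfield}
N^{-1}\sum_e|\partial_e\cH|\le C(\|X\|+1)/n .
\end{equation}

Let $\cJ$ be the set of edges meeting $\{1,2\}$, and let $X^\circ$ be $X$ with the entries in $\cJ$ set to zero. We claim that, again for any graph,
\begin{equation}\label{eq:rows}
\cH(X)=\cH(X^\circ)+n\psi(d_1)+n\psi(d_2)+O(\|X^\circ\|+1).
\end{equation}
Write $n^2\tau_K$ as $n^2/(n)_{v(K)}$ times a sum over injections. The injections whose image contains both $1$ and $2$ contribute $O(1)$. Consider those that send a given vertex of $K$ to $1$ and avoid $2$. If some edge of $K$ misses this vertex, they contribute $O(\|X^\circ\|+1)$ by the edge bound. Otherwise $K=K_{1,j}$, the vertex is its center, and they contribute $nd_1^j+O(1)$. The same holds with $1$ and $2$ interchanged, which proves \eqref{eq:rows}.

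Finally, we have
\begin{equation}\label{eq:psi}
\psi(u)\le(1-\delta)h_p(u),\qquad-p\le u\le q .
\end{equation}
To see this, take $S\subset[0,1]$ of small measure $\eta$. Let $U$ be $0$ on $S^2$, $-2\eta u/(1-\eta)$ on $(S^c)^2$, and $u$ elsewhere. Then $U\in\cU_p$ and $I_p(U)=\eta h_p(u)+O(\eta^2)$. In $t(K,U)$, a term of order $\eta$ arises only when a single vertex lies in $S$ and meets every edge of $K$. So $\sum_Kc_Kt(K,U)=\eta\psi(u)+O(\eta^2)$, and \eqref{eq:adm} gives \eqref{eq:psi} as $\eta\to0$. Comparing the coefficients of $u^2$ in \eqref{eq:psi} gives $\alpha\le1-\delta$.

\step{Step 2: The operator norm.}
Let $\Omega_0=\{\|X\|\le n^{9/10}\}$. We show that
\begin{equation}\label{eq:op}
\P(\Omega_0^c)\le\exp(-n).
\end{equation}
Under $\pi$ the edge indicators are exchangeable. In $\E_\pi X_A$ we may thus replace one factor $X_e$ by the average of $X_f$ over $f\notin A\setminus e$, which is $O(n^{-2})$ because $\sum_fX_f=0$. Hence $\E_\pi\cH=O(1)$, and $\cZ:=\E_\pi\exp(\cH)\ge1/C$ by Jensen's inequality.

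Since $\|X\|_{\rm F}\le n$, at most $\sqrt n$ eigenvalues of $X$ exceed $n^{3/4}$ in absolute value. Keep only these, and round them and the entries of their unit eigenvectors to multiples of $n^{-2}$. The resulting matrix is within $n^{3/4}+C$ of $X$ in operator norm, and it takes at most $\exp(Cn^{3/2}\log n)$ values. So the graphs with $k$ edges split into that many classes, each of diameter at most $4n^{3/4}$.

Let $\mathcal S$ be a class and $M$ the average of $X$ over $\mathcal S$. As a kernel, $M\in\cU_p$. By subadditivity of entropy, $\log|\mathcal S|$ is at most the sum of the entropies of the Bernoulli$(p+M_e)$ laws. As $\sum_eM_e=0$, this sum equals $-\log(p^kq^{N-k})-\sum_eh_p(M_e)$. Since $\binom Nkp^kq^{N-k}\ge1/(N+1)$, we get
\[
\pi(\mathcal S)\le(N+1)\exp\{-n^2I_p(M)\}.
\]
On $\mathcal S$, \eqref{eq:count} and \eqref{eq:adm} give $\cH\le(1-\delta)n^2I_p(M)+Cn^{7/4}$. By \eqref{eq:CS},
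\[
\P(\mathcal S)\le\exp\{-\delta\|M\|_{\rm F}^2+Cn^{7/4}\}.
\]
If $\mathcal S$ meets $\Omega_0^c$, then $\|M\|_{\rm F}\ge\|M\|\ge n^{9/10}/2$. As $9/5>7/4$, summing over these classes gives \eqref{eq:op}.

\step{Step 3: Two rows.}
Fix $x\in\{0,1\}^\cJ$, and let $d_1(x),d_2(x)$ be the values of $d_1,d_2$ when $Y_\cJ=x$. We show that
\begin{equation}\label{eq:tworows}
\P(Y_\cJ=x,\ \Omega_0)\le\pi(Y_\cJ=x)\exp\{n\psi(d_1(x))+n\psi(d_2(x))+Cn^{9/10}\}.
\end{equation}
Let $G\sim\pi(\cdot\mid Y_\cJ=x)$. Replace $x$ by an independent sample $x'$ from the $\pi$-law of $Y_\cJ$. Then restore the total number of edges to $k$ by adding, or deleting, uniformly chosen edges outside $\cJ$ one at a time. The resulting graph $G^*$ has law $\pi$.

Suppose $G\in\Omega_0$. Since $\|X^\circ\|\le\|X\|$, \eqref{eq:rows} shows that the replacement changes $\cH$ by
\[
n\sum_{i=1,2}\{\psi(d_i(x'))-\psi(d_i(x))\}+O(n^{9/10}).
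\]
Here $n|\psi(d_i(x'))|\le Cnd_i(x')^2$ has bounded expectation, because the $X_e$ are centered and negatively correlated under $\pi$. There are at most $2n$ further steps. Each intermediate graph differs from $G$ in at most $4n$ edges, so its matrix has norm at most $2n^{9/10}$. Each step changes $\cH$ by $\pm\partial_e\cH$, with $e$ uniform among at least $\delta N/2$ edges. By \eqref{eq:avfield}, its expected absolute value is at most $Cn^{-1/10}$. Altogether, on $\Omega_0$,
\[
\E(\cH(G^*)\mid G)\ge\cH(G)-n\psi(d_1(x))-n\psi(d_2(x))-Cn^{9/10}.
\]
By Jensen's inequality given $G$,
\[
\cZ=\E\exp\{\cH(G^*)\}\ge\exp\{-n\psi(d_1(x))-n\psi(d_2(x))-Cn^{9/10}\}\ \E_\pi[\one_{\Omega_0}\exp(\cH)\mid Y_\cJ=x].
\]
Multiplying by $\pi(Y_\cJ=x)/\cZ$ gives \eqref{eq:tworows}.

\step{Step 4: Conclusion.}
Let $\nu$ be the empirical law of the pairs $(Y_{1l},Y_{2l})$, $3\le l\le n$. It takes at most $n^3$ values. Let $\mathcal D(\nu)$ be its relative entropy with respect to the product of two Bernoulli$(p)$ laws. For independent Bernoulli$(p)$ edges, each value of $\nu$ has probability at most $\exp\{-(n-2)\mathcal D(\nu)\}$. Under $\pi$ this probability is larger by a factor of at most $N+1$.

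The relative entropy $\mathcal D(\nu)$ is at least the sum of those of the two marginals, and the marginals have means $p+d_i+O(n^{-1})$. So \eqref{eq:psi} gives
\[
n\psi(d_1)+n\psi(d_2)\le(1-\delta)(n-2)\mathcal D(\nu)+C .
\]
By \eqref{eq:tworows}, for each possible value $\nu_0$,
\[
\P(\nu=\nu_0,\ \Omega_0)\le\exp\{-\delta(n-2)\mathcal D(\nu_0)+Cn^{9/10}\}.
\]
By Pinsker's inequality, $|d_1|+|d_2|+|d_{12}|\le C\sqrt{\mathcal D(\nu)}+C/n$. Since $23/25>9/10$, it follows that
\[
\P\big(|d_1|+|d_2|+|d_{12}|>n^{-1/25},\ \Omega_0\big)\le\exp(-n^{9/10}).
\]
A union bound over pairs of vertices, together with \eqref{eq:op} and \eqref{eq:field}, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
We use the identities
\begin{equation}\label{eq:square}
X_g^2=pq+(q-p)X_g,\qquad\zeta^2=2pq+(q-p)(X_e+X_f)-2X_eX_f,
\end{equation}
the first being valid for any edge $g$. We always have $|\Theta|\le C$, and $|\Theta|\le Cn^{-1/25}$ on $\Omega$, an event invariant under relabeling. So, at a cost $O(n^{-2}+\one_{\Omega^c})$, we may replace $\tanh(\Theta/2)$ by its Taylor polynomial of degree $49$. This polynomial is odd and starts with $\Theta/2$.

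\step{Step 1: A counting rule.}
Each of $\Theta$, $y_\wedge$, $y_\tri$ is a sum of terms $\theta X_Q$ of the following kind. The term has an \emph{anchor}, which is $e$ or $f$. The edge set $Q$ is nonempty, has bounded size, and contains neither $e$ nor $f$. Call the vertices of $Q$ outside the anchor \emph{free}; every edge of $Q$ has a free endpoint. If there are $j$ free vertices, then $|\theta|\le Cn^{-j}$.

Let $V_0$ be a fixed set of vertices containing $1,2,3,4$. Expand a product of $r$ such sums, multiplied by a monomial whose edges lie within $V_0$. Define the \emph{defect} of a term $(Q_1,\dots,Q_r)$ as the sum of the numbers of free vertices of the $Q_i$, minus the number of distinct free vertices outside $V_0$. Counting the choices of the latter vertices shows that the terms of defect $j$ have total absolute coefficient $O(n^{-j})$. We reduce repeated edges by \eqref{eq:square} and apply $\av\cdot$.

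Terms of defect at least two contribute $O(n^{-2})$.

Terms of defect one contribute $\Rem$, apart from the constant left by the reduction. A constant can appear only if every edge present occurs at least twice. A vertex outside $V_0$ that belongs to only one $Q_i$ rules this out. With defect one, just two cases remain:
\begin{itemize}
\item[(I)] $r=1$, and $Q_1$ has a single free vertex, which lies in $V_0$;
\item[(II)] $r=2$, and $Q_1$, $Q_2$ have the same single free vertex, which lies outside $V_0$.
\end{itemize}

In a term of defect zero, all free vertices are distinct and lie outside $V_0$. No edge is repeated, and the term is a multiple of $\tau_{K'}$, where $K'$ is the union of all the edges present.

Part (b) follows at once, since terms of defect zero are nonempty and the others contribute $O(n^{-1})$.

\step{Step 2: Proof of (a).}
Let $V_0$ consist of $3$, $4$ and the vertices of $A$. We have $\zeta X_{A\setminus e}=X_A-X_{(A\setminus e)\cup f}$, and $f$ is an isolated edge in the second monomial. It remains to expand $-\zeta^2\tanh(\Theta/2)X_{A\setminus e}$, where only odd $r$ occur.

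A constant of defect one requires case (I), the term $2pq$ of $\zeta^2$, and $Q_1=A\setminus e$. As $A$ avoids $3$ and $4$, the anchor must be $e$, and then $v(K)=3$. Conversely, if $v(K)=3$, this term is present and gives the constant
\[
-w_A(pq)^{e(K)}=-\Aut(K)c_K(pq)^{e(K)}/n+O(n^{-2})=-\rho_K/n+O(n^{-2}).
\]

A term of defect zero has at least $e(K)$ edges. If it has more, it has at least four vertices. Indeed, otherwise it would be a triangle and $A\setminus e$ would be a single edge; but that edge has an endpoint outside $e\cup f$, which lies on no other edge of the term.

The term has exactly $e(K)$ edges only if it uses the term $2pq$ of $\zeta^2$, $r=1$, and $Q_1$ is one edge. This edge is isolated in the union unless the anchor is $e$ and the edge joins some $i\in\{1,2\}$ to a vertex outside $V_0$. For each $i$ there are $n-|V_0|$ such terms, and together they give
\[
-pq\,(n-|V_0|)\frac{2n^2c_\wedge}{(n)_3}\,\tau_{K_i}=-\alpha\tau_{K_i}+\Rem .
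\]
A graph with an isolated edge and at least two edges has at least four vertices. This proves (a).

\step{Step 3: Proof of (c).}
Let $V_0=\{1,2,3,4\}$. A constant of defect one requires case (II), $Q_1=Q_2$, and the term $2pq$ of $\zeta^2$. There are $4(n-4)$ such terms in $y_\wedge^2$, each with constant $pq/n^2$, and $2(n-4)$ in $y_\tri^2$, each with constant $p^2q^2/n^2$. There are none in $y_\wedge y_\tri$ or in the fourth powers.

A term of defect zero has at least two vertices outside $V_0$. It has at least four vertices in all, unless it is $2pq\,n^{-2}X_{il}X_{il'}$ with $i\in V_0$, coming from $\zeta^2y_\wedge^2$. There are $4(n-4)(n-5)$ of these, and they give $8pq\,\tau_\wedge+\Rem$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:means}]
We prove, first for $j=1$ and then for $j=2$, that
\begin{equation}\label{eq:claim}
\E\tau_K=O(n^{-j})\quad\text{for all nonempty $K$ if $j=1$, and for all $K$ with $v(K)\ge4$ if $j=2$.}
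\end{equation}
In either round we already know that $\E\tau_K=O(n^{1-j})$ for all nonempty $K$. With Lemma~\ref{lem:apriori}, this gives $\E\Rem=O(n^{-j})$.

\step{Step 1: Graphs with an isolated edge.}
If $K$ is a single edge, then $\tau_K=0$. Otherwise let $A$ be a copy of $K$ with one isolated edge removed, and take expectations in $X_A\sum_gX_g=0$. Each of the $\binom{n-v(A)}2$ edges $g$ that are vertex-disjoint from $A$ contributes $\E\tau_K$. The $O(n)$ other edges $g\notin A$ contribute $O(n^{1-j})$ each, and the edges of $A$ contribute $O(1)$. Hence $\E\tau_K=O(n^{-j})$.

\step{Step 2: Graphs with at least $150$ edges.}
Let $A$ be a copy of $K$. To each $g\in A$ assign a partner edge $g'$, so that the partners are vertex-disjoint from each other and from $A$. Put $\zeta_g=X_g-X_{g'}$ and $\zeta_S=\prod_{g\in S}\zeta_g$. Expanding the product and using Step~1, we have $\E\zeta_A=\E\tau_K+O(n^{-j})$.

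Condition on the sums $Y_g+Y_{g'}$, $g\in A$, and on all indicators other than those of $A$ and the partners. If one of the sums differs from $1$, then $\zeta_A=0$. Otherwise $(\zeta_g)_{g\in A}\in\{\pm1\}^A$ has conditional law proportional to $\exp(\sum_{\emptyset\ne S\subset A}b_S\zeta_S)$, where the $b_S$ are the Fourier coefficients of $\cH$ as a function of these signs.

The difference of $\cH$ in the sign $\zeta_g$ is $(\partial_g-\partial_{g'})\cH$, evaluated at $Y_g=Y_{g'}=0$. Iterating, we see that $|b_S|$ is at most the largest value of $|\partial_{S'}\cH|$, over sets $S'$ with $|S'|=|S|$ and graphs that differ from $G$ in at most $2e(K)$ edges. Two edges span at least three vertices, and four edges span at least four. So \eqref{eq:mixed} gives
\[
|b_S|\le Cn^{-2}\ \ (|S|\ge4),\qquad|b_S|\le Cn^{-1}\ \ (|S|=2,3),\qquad|b_S|\le\max_g|\partial_g\cH(G)|+Cn^{-1}\ \ (|S|=1).
\]
Discarding the terms with $|S|\ge4$ changes the conditional mean of $\zeta_A$ by $O(n^{-2})$. What remains of the exponent is a polynomial $P$ of degree at most three, whose coefficients are $O(n^{-1/25})$ on $\Omega$. Under the uniform law on $\{\pm1\}^A$, the product $\zeta_AP^i$ has mean zero for $i<50$, because $|A|\ge150$. By Taylor's formula, $\zeta_A\exp(P)$ has uniform mean $O(n^{-50/25})$ on $\Omega$, while $\exp(P)$ is bounded below. Thus $\E\zeta_A=O(n^{-2})$, and $\E\tau_K=O(n^{-j})$.

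\step{Step 3: Downward induction on the number of edges.}
Let $K$ be one of the graphs in \eqref{eq:claim}, with $2\le e(K)<150$, and assume \eqref{eq:claim} for graphs with more edges. Take expectations in Lemma~\ref{lem:expand}(a). By \eqref{eq:xi}, Step~1 and the induction hypothesis,
\begin{equation}\label{eq:rec}
\E\tau_K=\alpha(\E\tau_{K_1}+\E\tau_{K_2})+O(n^{-j}).
\end{equation}
Suppose first that $K$ has a vertex of degree one, and choose the copy $A$ so that this vertex is $2$. Then $K_1\cong K$, and $K_2$ has an isolated edge. Hence $(1-\alpha)\E\tau_K=O(n^{-j})$, and $1-\alpha\ge\delta$ by Lemma~\ref{lem:apriori}.

If $K$ has no vertex of degree one, then $K_1$ and $K_2$ have $e(K)$ edges, $v(K)+1\ge4$ vertices, and a vertex of degree one. The previous case applies to them, and \eqref{eq:rec} gives the claim for $K$. Each step involves finitely many graphs, so this proves \eqref{eq:claim}.

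\step{Step 4: Two stars and triangles.}
Take expectations in Lemma~\ref{lem:expand}(a) once more, now using \eqref{eq:claim} for both values of $j$. For $K=\wedge$ and $K=\tri$ we obtain
\[
(1-\alpha)\E\tau_\wedge=\frac{pq\alpha}n+O(n^{-2}),\qquad\E\tau_\tri=\frac{\mu_\tri}n+O(n^{-2}).
\]
Together with \eqref{eq:claim} for $j=2$, this is the lemma.
\end{proof}

\end{document}
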